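# Sharp Lipschitz and singular value bounds for transport from the Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal Lipschitz constant of the Kim–Milman heat-flow map from the Gaussian onto a $\kappa$-log-concave measure of diameter $D$. We then strengthen this bound in two directions. For $\kappa\ge0$ we prove the optimal bound on the product of the $k$ largest singular values of the derivative, for every $k$. In particular, for a log-concave target in a ball of radius $R$, the $k$-th singular value is at most $R\sqrt{e/k}$. We also show that a modulus of convexity of the target potential gives the map the modulus of continuity of a one-dimensional model. For convex moduli the same holds for the Brenier map. As a consequence, the optimal constant in the Gaussian conjecture of Fathi, Mikulincer and Shenfeld is $2\Phi(L)e^{L^2/2}$.

## 1. Introduction

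Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$, and let $\varphi,\Phi$ be the density and distribution function of $\gamma_1$. A probability measure $e^{-W}dx$ is *$\kappa$-log-concave* if $W-\kappa|x|^2/2$ is convex, the value $+\infty$ being allowed. We write $T^{\rm flow}$ for the heat-flow map of Kim and Milman [KM] from $\gamma_d$ to a target $\mu$, and $T^{\rm opt}$ for the Brenier map.

### 1.1 Best previous results

**Bounded support.** Let $\mu$ be $\kappa$-log-concave with support of diameter $D$. If $\kappa>0$, both maps are $\kappa^{-1/2}$-Lipschitz [Caf, KM]. The main theorem of Mikulincer and Shenfeld [MS], in its 2026 version, states that
$$\operatorname{Lip}(T^{\rm flow})\le \frac D2\exp\Big(\frac12-\frac{\kappa D^2}8\Big)\qquad\text{if }\kappa D^2<4. \tag{1}$$
For the Brenier map, Gwóźdź [G1] proved the optimal bound $(2\pi)^{-1/2}\int_{-D/2}^{D/2}e^{-\kappa r^2/2}dr$. Her proof uses the Monge–Ampère equation and covers $T^{\rm flow}$ only for $d=1$, where the two maps coincide. Trace and determinant bounds are known for strongly log-concave targets [DS, Bid], but they do not use the size of the support.

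**Lipschitz perturbations.** Let $\mu\propto e^{-H}\mu_0$, where $\mu_0$ is $1$-log-concave and $H$ is $L$-Lipschitz. Improving on [FMS], Brigati and Pedrotti [BP] proved
$$\operatorname{Lip}(T^{\rm flow})\le e^{L^2/2+2L}.$$
Fathi, Mikulincer and Shenfeld [FMS] conjectured a dimension-free bound for $T^{\rm opt}$. Gwóźdź [G2] proved one, of size $\exp(4L^2+\log L+O(1))$. The lower bound recorded in these papers is $e^{L^2/2}$. Dimension-free bounds for $T^{\rm flow}$ under more general convexity profiles appear in [CLP, CCE].

### 1.2 New results

Write $\sigma_1(A)\ge\dots\ge\sigma_d(A)$ for the singular values of a matrix $A$, and $B_R^k$ for the centred ball of radius $R$ in $\mathbb R^k$.

**Theorem A.** *Let $\kappa\ge0$ and $1\le k\le d$. Let $\mu$ be $\kappa$-log-concave on $\mathbb R^d$, and suppose that every $k$-dimensional orthogonal projection of its support lies in some ball of radius $R$. Then, almost everywhere,*
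$$\prod_{i=1}^k\sigma_i(\nabla T^{\rm flow})\le (2\pi)^{-k/2}\int_{B_R^k}e^{-\kappa|x|^2/2}\,dx. \tag{2}$$
*The constant is optimal for all $k,d,\kappa,R$.*

For $k=1$ one can take $R=D/2$. If the support lies in a ball of radius $R$, then (2) and $\Gamma(x+1)\ge(x/e)^x$ give
$$\sigma_k(\nabla T^{\rm flow})\le R\sqrt{e/k}\qquad(1\le k\le d).$$
Thus every Schatten $p$-norm of $\nabla T^{\rm flow}$ with $p>2$ is at most $C_pR$, independently of the dimension. The Hilbert–Schmidt norm is at most $R\sqrt{e(1+\log d)}$. The operator norm bounds of [MS, G1] give only $O(Rd^{1/p})$ and $O(R\sqrt d)$. To my knowledge, this decay of singular values was not known for any transport map.

For the second result, fix $\ell\in(0,\infty]$ and a continuous function $\omega:[0,\ell)\to\mathbb R$ that is bounded below and has $\omega(0)\le0$. If $\ell=\infty$, assume also that $\liminf_{r\to\infty}\omega(r)/r>0$.

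Let $\mathcal C_d(\omega,\ell)$ be the class of probability measures $e^{-W}1_\Omega\,dx$ such that $\Omega\subset\mathbb R^d$ is open and convex, $\operatorname{diam}\Omega\le2\ell$, $W$ is locally Lipschitz on $\Omega$, and
$$\Big\langle\nabla W(p)-\nabla W(q),\frac{p-q}{|p-q|}\Big\rangle\ge2\omega\Big(\frac{|p-q|}2\Big)\quad\text{for a.e. }(p,q)\in\Omega^2. \tag{3}$$
This is a modulus of convexity in the sense of Andrews and Clutterbuck [AC].

Put $w(r)=\int_0^{|r|}\omega$. The *model* is the probability measure $\nu\propto e^{-w}dr$ on $(-\ell,\ell)$. Let $\tau$ be the increasing map sending $\gamma_1$ to $\nu$.

**Theorem B.** *Let $\mu\in\mathcal C_d(\omega,\ell)$. Then $T=T^{\rm flow}$ satisfies, for all $x,y$,*
$$|T(x)-T(y)|\le2\tau\Big(\frac{|x-y|}2\Big),\qquad 
\operatorname{Lip}(T)\le\tau'(0)=\frac1{\sqrt{2\pi}}\int_{-\ell}^{\ell}e^{-w(r)}dr. \tag{4}$$
*If $\omega$ is convex, then (4) also holds for $T=T^{\rm opt}$. In that case the constant $\tau'(0)$ is optimal in every dimension, even among all transport maps.*

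The second inequality in (4) follows from the first by subdividing segments.

**Corollary C.** *The following bounds hold for both $T^{\rm flow}$ and $T^{\rm opt}$. They are optimal in every dimension among all transport maps.*

1. *Let $\mu\propto e^{-H}\mu_0$, where $H$ is $L$-Lipschitz and $\mu_0$ is $\kappa$-log-concave with support of diameter at most $D$. Here $\kappa\in\mathbb R$, and $D=\infty$ is allowed if $\kappa>0$. Then*
$$\operatorname{Lip}(T)\le\frac1{\sqrt{2\pi}}\int_{-D/2}^{D/2}e^{L|r|-\kappa r^2/2}dr. \tag{5}$$
2. *If $\mu=\gamma_d*\eta$ and $\operatorname{diam}\operatorname{supp}\eta\le D$, then $\operatorname{Lip}(T)\le e^{D^2/8}$.*

For $L=0$, the bound (5) is strictly smaller than (1), by a factor of order $|\kappa|D^2$ as $\kappa D^2\to-\infty$. For $\kappa>0$ it is smaller than $\kappa^{-1/2}$ for every finite $D$. The table lists the main special cases.

| Target | Quantity | Previous bound | This paper |
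|---|---|---|---|
| Log-concave, diameter $D$ | $\operatorname{Lip}(T^{\rm flow})$ | $\frac{\sqrt e}2D\approx0.824D$ [MS] | $D/\sqrt{2\pi}\approx0.399D$ |
| Log-concave, radius $R$ | $\sigma_k(\nabla T^{\rm flow})$ | $\sqrt e\,R$ [MS] | $\sqrt{e/k}\,R$ |
| $\kappa=1$, $L$-Lipschitz perturbation | $\operatorname{Lip}(T^{\rm flow})$ | $e^{L^2/2+2L}$ [BP] | $2\Phi(L)e^{L^2/2}$ |
| The same | $\operatorname{Lip}(T^{\rm opt})$ | $e^{4L^2+\log L+O(1)}$ [G2] | $2\Phi(L)e^{L^2/2}$ |

Two cases of Corollary C were known: item 1 for $T^{\rm opt}$ with $L=0$ [G1], and item 2 for $T^{\rm flow}$ [MS]. A dimension-free Brenier estimate for mixtures is also given in [G2].

**Sources of the methods.** The reduction to covariance bounds in Section 2 follows [KM, MS]. Section 4 adapts the parabolic two-point argument of [AC]; propagation of convexity profiles was applied to heat-flow maps in [CLP, CCE]. Section 5 extends to convex moduli the two-point comparison for the inverse Brenier map that [G1] uses for linear $\omega$. Theorem A rests on a sharp total variance inequality, proved in Section 3.

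## 2. The heat-flow map

Let $\mu$ have bounded support or Gaussian tails. This covers $\mathcal C_d(\omega,\infty)$, as one sees by integrating (3) along rays from a typical point $q$. For $s\ge0$ and $\theta\in\mathbb R^d$, define the probability measure
$$\mu_{s,\theta}\propto e^{\langle\theta,x\rangle-s|x|^2/2}\mu,$$
and let $a_s(\theta)$ be its mean. Then $\nabla a_s(\theta)=\operatorname{Cov}\mu_{s,\theta}$.

Take independent $X\sim\mu$ and $G\sim\gamma_d$, and put $Y_u=uX+G$ for $u\ge0$. Then $\mathbb E[X\mid Y_u=y]=a_{u^2}(uy)$. Define
$$\partial_uF_u=a_{u^2}(uF_u),\qquad F_0=\mathrm{id},\qquad T_u=\frac{F_u}{\sqrt{1+u^2}},\qquad T^{\rm flow}=\lim_{u\to\infty}T_u. \tag{6}$$

This is the map of [KM, MS]. Indeed, set $e^{-t}=u/\sqrt{1+u^2}$. The law $\mu_t$ of $Y_u/\sqrt{1+u^2}$ is the Ornstein–Uhlenbeck evolution of $\mu$. In the variable $t$, the curves $T_u(x)$ are the integral curves of $-\nabla\log(d\mu_t/d\gamma_d)$.

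**Lemma 1.** *Suppose that for all $s>0$ and all $\theta$, the sum of the $k$ largest eigenvalues of $\operatorname{Cov}\mu_{s,\theta}$ is at most $v_k(s)$, where $v_k$ is bounded and measurable. Put*
$$M_k(u)=(1+u^2)^{-k/2}\exp\Big(\frac12\int_0^{u^2}v_k(s)\,ds\Big).$$
*Suppose that such a bound also holds for $k=1$, with $M_1$ bounded. Then the limit in (6) exists locally uniformly, sends $\gamma_d$ to $\mu$, and satisfies*
$$\prod_{i\le k}\sigma_i(\nabla T^{\rm flow})\le\limsup_{u\to\infty}M_k(u)\quad\text{a.e.}$$

*Proof.* The vector field in (6) is smooth, and it is globally Lipschitz in space, locally uniformly in $u$. The laws of $Y_u$ solve its continuity equation. Hence $F_u$ is a diffeomorphism sending $\gamma_d$ to the law of $Y_u$ [AGS, §8.1].

The derivative $J_u=\nabla F_u(x)$ solves $\partial_uJ_u=uC_uJ_u$, where $C_u=\operatorname{Cov}\mu_{u^2,uF_u(x)}$. The induced equation for the exterior power $\wedge^kJ_u$ has a symmetric coefficient. Its largest eigenvalue is $u$ times the sum of the $k$ largest eigenvalues of $C_u$. Gronwall's inequality gives
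$$\prod_{i\le k}\sigma_i(\nabla T_u)=\|\wedge^k\nabla T_u\|_{\rm op}\le M_k(u).$$
In particular, the maps $T_u$ are uniformly Lipschitz.

Next,
$$\partial_uT_u(x)=(1+u^2)^{-3/2}\,\mathbb E[X-uG\mid Y_u=F_u(x)],$$
so $\int_0^\infty\|\partial_uT_u\|_{L^1(\gamma_d)}du<\infty$. Thus $T_u$ converges almost everywhere, and therefore locally uniformly. The limit sends $\gamma_d$ to $\mu$, because $Y_u/\sqrt{1+u^2}\to X$.

Finally, the minors of the derivative are weak-$*$ continuous under locally uniform convergence of uniformly Lipschitz maps. The bound on $\wedge^k\nabla T_u$ therefore passes to the limit. ∎

We will use the lemma in the following way. Let $q\ge0$ be a bounded, rapidly decaying function on $\mathbb R^k$, continuous at $0$ with $q(0)=1$. Put $Z(s)=\int e^{-s|x|^2/2}q(x)\,dx$. If $v_k=-2Z'/Z$, then
$$M_k(u)=\frac{Z(0)}{(1+u^2)^{k/2}Z(u^2)}\longrightarrow\frac{Z(0)}{(2\pi)^{k/2}}. \tag{7}$$

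## 3. A sharp total variance inequality

**Proposition 2.** *Let $s\ge0$, and let $X$ have an $s$-log-concave law supported in $B_R^k$. Then*
$$\operatorname{tr}\operatorname{Cov}X\le v:=\frac{\int_{B_R^k}|x|^2e^{-s|x|^2/2}dx}{\int_{B_R^k}e^{-s|x|^2/2}dx}.$$

We will find a point $z$ such that the conditional mean of $|X-z|^2$ is at most $v$ on every ray from $z$. Rays longer than $R$ will carry a compensating exponential tilt.

*Proof.* Put $p(r)=r^{k-1}e^{-sr^2/2}$ and $a=\sqrt v\in(0,R)$. For $b>0$ and $t\in\mathbb R$, let
$$m(b,t)=\frac{\int_0^br^2e^{tr}p(r)\,dr}{\int_0^be^{tr}p(r)\,dr}.$$
We have $\partial_tm>0$, and $m(b,\cdot)$ has range $(0,b^2)$. So for $b>a$ there is a unique $t(b)$ with $m(b,t(b))=v$. The function $t$ is smooth, and $t(R)=0$.

**Step 1: $t$ is decreasing and convex on $(a,\infty)$.** Fix $b_0>a$ and set
$$g(r)=(r^2-v)e^{t(b_0)r}p(r),\qquad N(r)=\int_r^{b_0}g.$$
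Then $N(0)=N(b_0)=0$, and $0\le N\le S:=N(a)$ on $[0,b_0]$. Put
$$A=\int_0^{b_0}N(r)\,dr,\qquad B=\int_0^{b_0}(b_0-r)N(r)\,dr.$$
Among functions with values in $[0,S]$ and integral $A$, the last integral is smallest for $S\,1_{[b_0-A/S,\,b_0]}$. Hence $B\ge A^2/(2S)$.

The function $I(b,h)=\int_0^bg(r)e^{h(r-b_0)}dr$ vanishes along $h=t(b)-t(b_0)$. At $(b_0,0)$, differentiation and integration by parts give
$$I_b=g(b_0),\quad I_{bb}=g'(b_0),\quad I_{bh}=0,\quad I_h=A,\quad I_{hh}=-2B.$$
Therefore $t'(b_0)=-g(b_0)/A<0$, and
$$A\,t''(b_0)=\frac{2B}{A^2}g(b_0)^2-g'(b_0)\ge\frac{g(b_0)^2}S-g'(b_0).$$

The right side is positive if $g'(b_0)\le0$. Otherwise put $\beta=g'(b_0)/g(b_0)>0$. Since $g$ is log-concave on $(a,\infty)$, we have $g(r)\le g(b_0)e^{-\beta(b_0-r)}$ there. Integrating over $(a,b_0)$ gives $S\le g(b_0)^2/g'(b_0)$. So $t''(b_0)\ge0$ in both cases.

Let $K=-t'(R)>0$. Convexity gives $t(b)\ge K(R-b)$ for $b>a$. Consequently
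$$m\big(b,K(R-b)\big)\le v\qquad\text{for all }b>0, \tag{8}$$
the case $b\le a$ being trivial.

**Step 2: choice of the centre.** Write the density of $X$ as $e^{-W}$, with $W$ lower semicontinuous and equal to $+\infty$ outside the closed ball. Let $z$ minimize $W(x)+K|x|^2/2$. For a unit vector $e$, put $c=\langle z,e\rangle$ and
$$f(r)=W(z+re)+Kcr-sr^2/2,\qquad r\ge0.$$
This function is convex, and minimality of $z$ gives $f(r)\ge f(0)-(K+s)r^2/2$. Hence $f$ is nondecreasing. Also $f(r)=+\infty$ for $r>R-c$, since then $\langle z+re,e\rangle>R$.

In polar coordinates about $z$, the conditional density of $r=|X-z|$ given the direction $e$ is proportional to
$$e^{-f(r)}e^{Kcr}p(r)\,1_{[0,R-c]}(r).$$
The nonincreasing factor $e^{-f}$ can only decrease the mean of $r^2$. By (8), this mean is at most $m(R-c,Kc)\le v$. Therefore $\operatorname{tr}\operatorname{Cov}X\le\mathbb E|X-z|^2\le v$. ∎

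**Proof of inequality (2).** The measure $\mu_{s,\theta}$ is $(\kappa+s)$-log-concave. Marginals of log-concave functions are log-concave (Prékopa's theorem), so each $k$-dimensional marginal of $\mu_{s,\theta}$ is also $(\kappa+s)$-log-concave. It is supported in a ball of radius $R$.

Apply Proposition 2 to the marginal on the span of the top $k$ eigenvectors of the covariance. This gives the hypothesis of Lemma 1 with
$$v_k=-2Z'/Z,\qquad Z(s)=\int_{B_R^k}e^{-(\kappa+s)|x|^2/2}dx.$$
The projection hypothesis for $k$ implies the one for $1$, so the same bound holds with $k=1$. Lemma 1 and (7) now give (2). ∎

**Remark.** If $\kappa<0$, use the trivial bound $v_k(s)=R^2$ for $s<|\kappa|$. The same proof then gives
$$\prod_{i\le k}\sigma_i(\nabla T^{\rm flow})\le e^{|\kappa|R^2/2}(2\pi)^{-k/2}\operatorname{vol}(B_R^k).$$
I do not claim that this is optimal. For $k=1$, the optimal bound is (5) with $L=0$.

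## 4. Theorem B for the heat-flow map

### 4.1 Approximation

Call $\mu\in\mathcal C_d(\omega,\ell)$ *regular* if $\mu\propto e^{-W}1_{\Omega_0}dx$, where:

- $\Omega_0=\{j<0\}$ for a smooth function $j$ with $c\,\mathrm I\preceq\nabla^2j\preceq C\,\mathrm I$ and $c>0$;
- $W\in C_c^\infty(\mathbb R^d)$;
- for some $\delta>0$, the set $\Omega_1=\{j<2\delta\}$ has diameter $2\ell_*<2\ell$, and (3) holds for all distinct $p,q\in\Omega_1$.

**Lemma 3.** *Regular measures are dense in $\mathcal C_d(\omega,\ell)$ in total variation.*

*Proof.* Exhaust $\Omega$ by compact polytopes $\{\max_il_i\le0\}\subset\Omega$, with $l_i$ affine. Approximate each polytope from inside by $\{j<0\}$, where
$$j=\varepsilon\log\sum_ie^{l_i/\varepsilon}+\varepsilon|x|^2.$$
For small $\delta$, the closure of $\Omega_1$ is a compact subset of $\Omega$.

Condition (3) is preserved by averaging translates of $W$. Hence sufficiently fine mollifications of $W$ satisfy it on $\Omega_1$, first almost everywhere and then everywhere by continuity. They converge to $W$ uniformly there. Multiply them by a cutoff equal to $1$ on $\Omega_1$. ∎

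### 4.2 Comparison of tilted means

Let $\alpha_s(\theta)$ be the mean of the tilted model $\nu_{s,\theta}$.

**Proposition 4.** *If $\mu\in\mathcal C_d(\omega,\ell)$, $s>0$ and $\theta\ne\theta'$, then*
$$\Big\langle a_s(\theta)-a_s(\theta'),\frac{\theta-\theta'}{|\theta-\theta'|}\Big\rangle\le2\alpha_s\Big(\frac{|\theta-\theta'|}2\Big). \tag{9}$$

*Proof.* In Steps 1 and 2 we make the following extra assumptions, which Step 3 removes:

- $\Omega=\mathbb R^d$, and $W$ is smooth and bounded below, with bounded Hessian;
- $\ell=\infty$, $\omega$ is globally Lipschitz, $\omega(0)=0$, and $\omega(r)=Mr$ for large $r$, with $M>0$.

**Step 1: a priori bounds.** Let $P_t=e^{t\Delta/2}$, and put $U=-\log P_te^{-W}$ and $V=-\log P_te^{-w}$. Then
$$\partial_tU=\tfrac12\Delta U-\tfrac12|\nabla U|^2,\qquad \partial_tV=\tfrac12V''-\tfrac12(V')^2.$$
Fix $t_1>0$. We claim that for $0<t\le t_1$,
$$|\nabla U(t,x)-\nabla W(x)|\le C\sqrt t\,(1+|x|),\qquad V''\ge-C, \tag{10}$$
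and that the first bound also holds for $V$ and $w$.

Let $\pi=\mu_{1/t,\,x/t}$, so that $\nabla U(t,x)=\int\nabla W\,d\pi$. Jensen's inequality gives
$$\exp\int\frac{|z-x|^2}{4t}\,d\pi(z)\le2^{d/2}e^{U(t,x)-\inf W},\qquad U\le P_tW\le C(1+|x|^2).$$
Thus $\int|z-x|^2d\pi\le Ct(1+|x|^2)$. Since $\nabla W$ is Lipschitz, the first bound follows. The proof for $V$ is the same.

For the second bound, use $V''(t,r)=t^{-1}-t^{-2}\operatorname{Var}\nu_{1/t,\,r/t}$, and let $L_0=\operatorname{Lip}(\omega)$. A $\beta$-log-concave measure on $\mathbb R$ with $\beta>0$ has variance at most $1/\beta$ (Brascamp–Lieb). For $t\le1/(2L_0)$ we apply this with $\beta=t^{-1}-L_0$ and get $V''\ge-2L_0$. For larger $t$, the variance is uniformly bounded because $w-Mr^2/2$ is bounded. This proves (10).

**Step 2: the maximum principle.** For $x\ne y$ write
$$r=\frac{|x-y|}2,\quad n=\frac{x-y}{2r},\quad h=\nabla U(t,x)-\nabla U(t,y),\quad h^\perp=h-\langle h,n\rangle n.$$
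Define $Q(t,x,y)=\langle h,n\rangle-2V'(t,r)$, and set $Q=0$ when $x=y$. By (10) and the evenness of $V$, the function $Q$ is continuous on $[0,t_1]\times\mathbb R^{2d}$ and grows at most linearly. By (3), $Q\ge0$ at $t=0$.

Fix a point with $x\ne y$ and $t>0$, and complete $n$ to an orthonormal basis $n,e_2,\dots,e_d$. Put $\xi_1=(n,-n)$ and $\xi_i=(e_i,e_i)$ for $i\ge2$. The vector $n$ is locally constant along these directions, so
$$\sum_i\partial_{\xi_i}^2Q=\partial_n\Delta U(x)-\partial_n\Delta U(y)-2V'''(r).$$
With $m=V''(r)n-h^\perp/(2r)$, we also have
$$\nabla_xQ=\nabla^2U(x)n-m,\qquad \nabla_yQ=-\nabla^2U(y)n+m.$$
Substituting the equations for $U$ and $V$ gives
$$\partial_tQ=\frac12\sum_i\partial_{\xi_i}^2Q-\langle\nabla U(x),\nabla_xQ\rangle-\langle\nabla U(y),\nabla_yQ\rangle-V''Q+\frac{|h^\perp|^2}{2r}. \tag{11}$$

Let $E=\varepsilon e^{At}(1+|x|^2+|y|^2)$ with $A,\varepsilon>0$. If $Q+E$ is not everywhere positive, it has a zero at a first time $t>0$, at a point with $x\ne y$. At that point,
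$$Q=-E,\qquad \nabla Q=-\nabla E,\qquad \nabla^2Q\succeq-\nabla^2E,\qquad \partial_tQ\le-AE.$$
But (10) and (11) give $\partial_tQ\ge-C'E$ there, with $C'$ independent of $A$ and $\varepsilon$. This is impossible for $A>C'$. Letting $\varepsilon\to0$ shows that $Q\ge0$.

With $s=1/t$, we have $\nabla U(t,x)=s(x-a_s(sx))$ and $V'(t,r)=s(r-\alpha_s(sr))$. So $Q\ge0$ is exactly (9).

**Step 3: the general case.** For $s>0$, the mean $a_s(\theta)$ is continuous in $\mu$ for total variation. By Lemma 3 we may assume that $\mu$ is regular. Let $C_0=\sup\|\nabla^2W\|_{\rm op}$. Let $\tilde\omega$ be any modulus satisfying the extra assumptions, together with
$$\tilde\omega(r)\le\max\{\omega(r),-C_0r\}\qquad(0\le r\le\ell_*). \tag{12}$$

Choose a smooth convex function $\chi$ that vanishes on $(-\infty,0]$, has $\chi'>0$ on $(0,\infty)$, and is affine on $[1,\infty)$. Then $\chi\circ j$ is convex with bounded Hessian. We claim that, for large $N$, the potential $W_N=W+N\chi\circ j$ satisfies (3) on all of $\mathbb R^d$ with modulus $\tilde\omega$.

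For $p,q\in\Omega_1$ this follows from (12). Suppose instead that one endpoint lies outside $\Omega_1$. The set $\{j<\delta\}$ is bounded and at positive distance from $\Omega_1^c$. So at least a fixed fraction of the segment $[p,q]$ lies in $\{j\ge\delta\}$, where $\nabla^2(\chi\circ j)\succeq c\chi'(\delta)\mathrm I$. The left side of (3) for $W_N$ is therefore at least $(c'N-C_0)|p-q|$, with $c'>0$ fixed. This proves the claim, since $\tilde\omega(r)\le\operatorname{Lip}(\tilde\omega)\,r$.

Apply Step 2 to $W_N$ and let $N\to\infty$. This gives (9) for $\mu$, with the model of $\tilde\omega$ on the right side.

It remains to approximate $\omega$. Take $\ell_*<\ell_i\uparrow\ell$, and piecewise affine functions $\hat\omega_i$ with $\omega-1/i\le\hat\omega_i\le\omega$ on $[0,\ell_i]$. Define
$$\tilde\omega_i(r)=\max\{\hat\omega_i(r),-(C_0+i)r\}\ \text{ on }[0,\ell_i],\qquad \tilde\omega_i(r)=ir\ \text{ on }[\ell_i+1/i,\infty),$$
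and interpolate affinely in between. These moduli satisfy the extra assumptions and (12), and they are uniformly bounded below. Their potentials tend to $w$ on $(-\ell,\ell)$ and to $+\infty$ outside $[-\ell,\ell]$. Since $s>0$, dominated convergence shows that the corresponding tilted means tend to $\alpha_s$. ∎

### 4.3 Proof of (4) for $T^{\rm flow}$

Letting $\theta'\to\theta$ in (9) gives
$$\operatorname{Cov}\mu_{s,\theta}\preceq\alpha_s'(0)\,\mathrm I=-2\frac{Z'(s)}{Z(s)}\,\mathrm I,\qquad Z(s)=\int_{-\ell}^\ell e^{-w(r)-sr^2/2}dr.$$
Lemma 1 and (7) give the existence of $T^{\rm flow}$ and the Lipschitz bound.

For the modulus of continuity, take independent $X_0\sim\nu$ and $G_0\sim\gamma_1$. Let $f_u$ be the increasing map sending $\gamma_1$ to the law of $uX_0+G_0$. Differentiating the identity $\mathbb P(uX_0+G_0\le f_u(r))=\Phi(r)$ in $u$ gives
$$\partial_uf_u=\alpha_{u^2}(uf_u),\qquad f_0=\mathrm{id}.$$
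For $x\ne y$, put $r_u=|F_u(x)-F_u(y)|/2$. By (6) and (9),
$$\partial_ur_u\le\alpha_{u^2}(ur_u).$$
The comparison principle for scalar ODEs gives $r_u\le f_u(r_0)$. Divide by $\sqrt{1+u^2}$ and let $u\to\infty$. By convergence of quantiles, $f_u/\sqrt{1+u^2}\to\tau$, and (4) follows. ∎

## 5. Theorem B for the Brenier map

In this section $\omega$ is convex. Let $\zeta=\tau^{-1}$ on $[0,\ell)$, and let $\rho$ be the density of $\nu$. From $\varphi(\zeta)\zeta'=\rho$ we get
$$\zeta(0)=0,\qquad \zeta'>0,\qquad \zeta''/\zeta'=\zeta\zeta'-\omega. \tag{13}$$

**Lemma 5.** *The function $\zeta$ is convex on $[0,\ell)$.*

*Proof.* Fix $r\in(0,\ell)$. We must show that $\zeta\zeta'\ge\omega$ at $r$, and we may assume $\omega_0:=\omega(r)>0$. Let $\beta$ be a subgradient of $\omega$ at $r$. Since $\omega(0)\le0$, we have $\beta r\ge\omega_0$. Put $x_0=\omega_0/\sqrt\beta$.

Integrate the supporting line of $\omega$ to the right and to the left of $r$. This gives
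$$\frac{1-\Phi(\zeta(r))}{\rho(r)}\le\int_0^\infty e^{-\omega_0t-\beta t^2/2}dt=\frac{1-\Phi(x_0)}{\sqrt\beta\,\varphi(x_0)},$$
$$\frac{\Phi(\zeta(r))-\frac12}{\rho(r)}\ge\int_0^{\omega_0/\beta}e^{\omega_0t-\beta t^2/2}dt=\frac{\Phi(x_0)-\frac12}{\sqrt\beta\,\varphi(x_0)}.$$
Dividing the two inequalities shows that $\zeta(r)\ge x_0$.

The function
$$\mathcal M(x)=\frac{x(1-\Phi(x))}{\varphi(x)}=\int_0^\infty e^{-t-t^2/(2x^2)}dt$$
is increasing on $(0,\infty)$. Using the first inequality again, we obtain at $r$
$$\zeta\zeta'=\mathcal M(\zeta)\frac{\rho}{1-\Phi(\zeta)}\ge\mathcal M(x_0)\frac{\sqrt\beta\,\varphi(x_0)}{1-\Phi(x_0)}=\omega_0.\qquad∎$$

**Proof of (4) for $T^{\rm opt}$.** It suffices to treat regular $\mu$. Indeed, the Brenier maps of the approximants in Lemma 3 are then uniformly Lipschitz, and they are bounded at $0$ by tightness. A subsequence converges locally uniformly to the gradient of a convex function sending $\gamma_d$ to $\mu$. By uniqueness, this limit is $T^{\rm opt}$.

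We use the following form of Caffarelli's regularity theory, from [CF] (see also [G1, §2.1]). If $\Omega_0$ is bounded, open and convex, and $W$ is smooth near its closure, then the Brenier map from $\gamma_d$ to $\mu\propto e^{-W}1_{\Omega_0}dx$ is a smooth diffeomorphism of $\mathbb R^d$ onto $\Omega_0$.

Write its inverse as $S=\nabla\psi$, and put $B_p=\nabla^2\psi(p)\succ0$. The Monge–Ampère equation is
$$\log\det B_p=-W(p)+|S(p)|^2/2+\text{const}.$$
Differentiating it in a fixed direction $n$ gives
$$\operatorname{tr}\big(B_p^{-1}\nabla^2\partial_n\psi(p)\big)=-\partial_nW(p)+\langle S(p),B_pn\rangle. \tag{14}$$

For distinct $p,q\in\Omega_0$, put
$$r=\frac{|p-q|}2,\quad n=\frac{p-q}{2r},\quad h=S(p)-S(q),\quad Q(p,q)=\langle h,n\rangle-2\zeta(r).$$
We show that $Q\ge0$. This gives $|S(p)-S(q)|\ge2\zeta(|p-q|/2)$, which is (4). Suppose, to the contrary, that $\inf Q<0$.

**The infimum is attained.** Monotonicity of $S$ gives $\langle h,n\rangle\ge0$. Hence $r$ stays away from $0$ along a minimizing sequence $(p_i,q_i)$. Since $\Omega_0$ is strictly convex, the midpoints $c_i$ stay in a compact subset of $\Omega_0$. So do the closed balls $\bar B(c_i,\varepsilon)$, for some fixed $\varepsilon>0$.

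Monotonicity between $p_i$ and the points of this ball gives
$$\langle S(p_i),p_i-c_i\rangle\ge\varepsilon|S(p_i)|-C,$$
and likewise for $q_i$. Adding the two inequalities,
$$r_i\langle h_i,n_i\rangle\ge\varepsilon\big(|S(p_i)|+|S(q_i)|\big)-2C.$$
The left side is bounded, because $Q(p_i,q_i)<0$ and $r_i\le\ell_*<\ell$. So $S(p_i)$ and $S(q_i)$ are bounded, and $p_i,q_i$ stay in a compact subset of $\Omega_0$. Let $(p,q)$ be a minimizer.

**First variation.** Let $\perp$ denote projection onto $n^\perp$. The equations $\nabla_pQ=\nabla_qQ=0$ read
$$B_pn=B_qn=m,\qquad m:=\zeta'n-\frac{h^\perp}{2r}. \tag{15}$$

**Second variation.** Move the two points to $(p+ta,q+tb)$, and put $z=a-b$ and $z_n=\langle z,n\rangle$. The second derivative of $Q$ at $t=0$ is nonnegative, so
$$\begin{aligned}0\le{}&\nabla^3\psi(p)[n,a,a]-\nabla^3\psi(q)[n,b,b]+\frac1r\langle B_pa-B_qb,z^\perp\rangle\\
&-\frac{2z_n\langle h^\perp,z\rangle+\langle h,n\rangle|z^\perp|^2}{4r^2}-\frac{\zeta''z_n^2}2-\frac{\zeta'|z^\perp|^2}{2r}.\end{aligned} \tag{16}$$
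Call the sum of the terms after the two third derivatives the *remainder*.

First take $a_1=n/\sqrt{\zeta'}$ and $b_1=-a_1$. The remainder is $-2\zeta''/\zeta'$.

Next choose a basis $a_2,\dots,a_d$ of the hyperplane orthogonal to $m$ such that
$$\langle B_pa_i,a_j\rangle=\delta_{ij},\qquad\langle B_qa_i,a_j\rangle=\lambda_i^2\delta_{ij},\qquad\lambda_i>0.$$
Put $b_i=a_i/\lambda_i$. For each of these pairs, $\langle m,z\rangle=0$. By (15), this has two consequences. First,
$$z_n\langle h^\perp,z\rangle=2r\zeta'z_n^2\ge0.$$
Second, $B_pa_i-B_qb_i$ is orthogonal to $n$, so
$$\langle B_pa_i-B_qb_i,z^\perp\rangle=\langle B_pa_i-B_qb_i,z\rangle=(1-\lambda_i)(1-\lambda_i^{-1})\le0.$$
We also have $\langle h,n\rangle\ge0$, and $\zeta''\ge0$ by Lemma 5. Hence the remainder is nonpositive for each $i\ge2$.

By (15), $(a_i)_{i=1}^d$ is an orthonormal basis for $B_p$, and $(b_i)_{i=1}^d$ is one for $B_q$. Sum (16) over $i$, and then use (14), (3) and (13):
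$$\begin{aligned}0&\le-\langle\nabla W(p)-\nabla W(q),n\rangle+\langle h,m\rangle-2\zeta''/\zeta'\\
&\le-2\omega+\zeta'\langle h,n\rangle-2(\zeta\zeta'-\omega)\\
&=\zeta'\,Q(p,q)<0.\end{aligned}$$
This contradiction completes the proof. ∎

## 6. The corollary and optimality

**Proof of the bounds in Corollary C.** In item 1, condition (3) holds with $\ell=D/2$ and $\omega(r)=\kappa r-L$. This modulus is convex, so Theorem B gives (5) for both maps.

In item 2, put $a=D/2$. Up to a constant, $W(x)=|x|^2/2-\Lambda(x)$, where
$$\Lambda(x)=\log\int e^{\langle x,y\rangle-|y|^2/2}d\eta(y).$$
Fix $q$ and a unit vector $n$. The function $y\mapsto\langle y,n\rangle$ maps $\operatorname{supp}\eta$ into some interval $[c-a,c+a]$. Thus $g(t)=\partial_n\Lambda(q+tn)-c$ is the mean of a random variable with values in $[-a,a]$, and $g'(t)$ is its variance. Hence $g'\le a^2-g^2$.

Unless $g$ is constant, we have $|g|<a$, and this says that $(\operatorname{artanh}(g/a))'\le a$. Therefore
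$$g(2r)-g(0)\le a\sup_b\big[\tanh(b+ar)-\tanh(b-ar)\big]=2a\tanh(ar).$$
So (3) holds with the convex modulus $\omega(r)=r-a\tanh(ar)$. For this modulus,
$$\tau'(0)=\int\cosh(ar)\,d\gamma_1(r)=e^{D^2/8}.\qquad∎$$

**Optimality in Theorem B and Corollary C.** Suppose that an $A$-Lipschitz function $f:\mathbb R^d\to\mathbb R$ sends $\gamma_d$ to $\nu$. The Gaussian isoperimetric inequality, applied to the set $\{f\le0\}$ of measure $1/2$, gives
$$\nu\big((-\infty,A\varepsilon]\big)\ge\Phi(\varepsilon).$$
Letting $\varepsilon\to0$ yields $A\ge\varphi(0)/\rho(0)=\tau'(0)$. It therefore suffices to find admissible targets whose first marginal is the model, or the model conditioned on $(-\ell',\ell')$ with $\ell'\uparrow\ell$.

For convex $\omega$, the model itself satisfies (3). If $p>0>q$, this is midpoint convexity of $\omega$. If $p>q>0$ and $r=(p-q)/2$, then
$$\omega(p)-\omega(q)\ge2(\omega(r)-\omega(0))\ge2\omega(r).$$
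The remaining case follows by symmetry. In dimension one, both maps onto the model equal $\tau$, and the first inequality in (4) is an equality when $y=-x$.

For $d>1$, fix $\ell'<\ell''<\ell$, and let $M\ge0$ be an upper bound for the slopes of $\omega$ on $[0,\ell'']$. Take the potential
$$w(x_1)+M|x'|^2/2\quad\text{on }(-\ell',\ell')\times B_\varepsilon^{d-1},$$
with $\varepsilon$ so small that this set has diameter at most $2\ell''$. Consider a pair at distance $2r$ with direction $n$, and put $c=|n_1|$. The left side of (3) is at least $2c\,\omega(cr)+2Mr(1-c^2)$. This is at least $2\omega(r)$, because
$$\omega(r)-c\,\omega(cr)=\big[\omega(r)-\omega(cr)\big]+(1-c)\,\omega(cr)\le Mr(1-c^2).$$
This proves optimality in Theorem B.

For Corollary C(1), use the density proportional to $e^{L|x_1|-\kappa|x|^2/2}$ on the same cylinders. For Corollary C(2), use $\eta=\frac12(\delta_{De_1/2}+\delta_{-De_1/2})$. ∎

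**Optimality in Theorem A.** First let $d=k$, and let $\mu=Z^{-1}e^{-\kappa|x|^2/2}1_{B_R^k}dx$. Its density is at most $1/Z$. For any Lipschitz map $T$ sending $\gamma_k$ to $\mu$, the area formula gives
$$\gamma_k(B_\varepsilon^k)\le\mu\big(T(B_\varepsilon^k)\big)\le Z^{-1}\|\det\nabla T\|_\infty\operatorname{vol}(B_\varepsilon^k).$$
Letting $\varepsilon\to0$ yields $\|\det\nabla T\|_\infty\ge(2\pi)^{-k/2}Z$, which is the constant in (2).

For $d>k$, take the density proportional to $e^{-\kappa|x|^2/2}$ on $B_{R-\varepsilon}^k\times B_\varepsilon^{d-k}$. By (6), the heat-flow map onto a product measure is the product of the heat-flow maps. Apply the preceding lower bound to the first factor and let $\varepsilon\to0$. ∎
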